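# Large Deviations and Queueing Networks: A Short Proof of the Rate Function Formula

Claude

*Autonomous unpublished manuscript*

## Abstract

Atar and Dupuis identified the local large deviation rate function for a class of queueing networks with feedback whose associated Skorokhod Problems are regular. This paper gives a short proof of their theorem under weaker hypotheses. It uses one exponential change of measure, one pathwise application of the Skorokhod Map, and Farkas' lemma. No stochastic control or weak convergence argument is needed, and the proof yields an error bound before the limit is taken. Processor sharing and the Jackson network serve as examples.

## 1 Introduction

The jump rates of a queueing network change abruptly when a queue empties, and this makes its large deviation rate function hard to compute. Atar and Dupuis [2] gave structural conditions under which the local rate function is the value of an explicit finite dimensional minimization problem. This is their Theorem 4, the main result of that paper. Our purpose is to prove it by a short and elementary argument.

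We first recall the earlier work. Dupuis, Ellis and Weiss [5] proved a general large deviation upper bound, based on the maximum of the Hamiltonians of the regions that meet at a point. Their bound is not always tight [1, 10]. Dupuis and Ellis [4] showed that a local rate function exists for a wide class of networks. Ignatiouk-Robert expressed it through convergence parameters of infinite matrices [10], and completed the passage from local estimates to the large deviation principle on path space [11]. Explicit results for Jackson networks and their generalizations appear in [9, 12, 13]. Of these, [9] is the closest in method to the present paper. It combines an exponential change of measure with the explicit form of the fluid limits of a Jackson network.

The theorem of [2] gives general conditions for the bound of [5] to be tight. The difficulty is in the large deviation lower bound. After a change of measure, one must show that the process follows the prescribed line. One must also evaluate a cost that depends on the time spent in each region, although these times are not determined by the velocity. Atar and Dupuis introduced a hypothesis for each task: regularity of a Skorokhod Problem, and uniqueness of certain averaged jump rates. We keep both of these ideas.

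Their proof starts from the control representation and existence theorem of [4], which it extends to finite exit costs. It couples the controlled process to a free random walk, proves tightness of a family of processes and random measures, and shows that every weak limit solves the Skorokhod Problem. A further hypothesis and an approximation argument deal with changes of measure under which some jump rates vanish.

Three observations replace these steps.

1. By convex duality, the minimum is attained by multiplying the rate of each jump $v$ by $e^{\langle\alpha,v\rangle}$, for a single vector $\alpha$. No rate vanishes, and one likelihood ratio gives both large deviation bounds.
2. The tilted process is *exactly* the image under the Skorokhod Map of a linear function plus a martingale. Its distance from the prescribed line is therefore controlled by the martingale.
3. By Farkas' lemma, uniqueness of the averaged rates bounds the excess cost by a linear function of the error in the average drift. The occupation times need not converge.

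The tools are classical. The dual formula goes back to [5], exponential tilting is used in [9], and deducing a fluid limit from Lipschitz continuity of a reflection map is a standard device (see, e.g., [3, 6]). The contribution here is to combine them into a direct proof of the general theorem. The proof uses no result of [2] or [4].

The paper is arranged as follows. Section 2 describes the model and the Skorokhod Problem. Section 3 proves the theorem, apart from one pathwise estimate, which is established in Section 4. Section 5 returns to the two examples of [2].

## 2 Background

### 2.1 Local models and the local rate function

Fix $K\subset\{1,\dots,N\}$, the set of constrained coordinates, and let
$$G=\{x\in\mathbb R^N: x_i\ge0\text{ for } i\in K\},\qquad \mathcal S=G\cap\mathbb Z^N .$$
For $x\in G$ put $I(x)=\{i\in K:x_i=0\}$. The *facets* are the nonempty cones $\mathcal F^{K,I}=\{x\in G:I(x)=I\}$, $I\subset K$. The facet $\mathcal F^{K,\emptyset}$ is the interior of $G$, and $\mathcal F^{K,K}$ is a linear subspace.

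A *local model* is a Markov process $X$ on $\mathcal S$ that jumps from $x$ to $x+v$ at rate $r(x,v)$, where $r(x,v)=0$ if $x+v\notin\mathcal S$. It describes a network near a point at which exactly the queues in $K$ are empty. Our conditions are numbered as in [2].

**Condition 1** *There are numbers $r_{I,v}\geq 0$ such that $r(x,v)=r_{I(x),v}$, and the set $V=\{v: r_{I,v}>0\text{ for some }I\subset K\}$ is finite.*

**Condition 2** *Every state in $\mathcal S$ can be reached from every other by finitely many jumps of positive rate.*

In [2] the number of jumps is also required to be at most a constant times the distance between the states. We do not need this. Below, $I$ ranges over the subsets of $K$ and $v$ ranges over $V$. Enlarging $V$ by vectors of rate zero changes nothing.

Let $X^n(t)=X(nt)/n$ for $t\in[0,1]$, and let $P^n_y$ be the law of $X^n$ started at $y\in\mathcal S^n=\mathcal S/n$. We write $\|\cdot\|$ for the Euclidean norm and $\|\phi\|_\infty=\sup_{t\in[0,1]}\|\phi(t)\|$. For $\beta\in\mathcal F^{K,K}$ let $\phi_\beta(t)=\beta t$ and
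$$q^n(y;\beta,\epsilon)=-\frac1n\log P^n_y\big(\|X^n-\phi_\beta\|_\infty<\epsilon\big).$$
The *local rate function* is defined by
$$
\begin{aligned}
L(\beta)&=\lim_{\epsilon\to0}\lim_{\delta\to0}\liminf_{n\to\infty}\inf_{y\in\mathcal S^n:\|y\|\le\delta}q^n(y;\beta,\epsilon)\\
&=\lim_{\epsilon\to0}\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{y\in\mathcal S^n:\|y\|\le\delta}q^n(y;\beta,\epsilon).
\end{aligned}\tag{1}
$$
The limits in $\delta$ and $\epsilon$ exist by monotonicity. The equality of the two expressions will be part of our conclusion.

### 2.2 The Skorokhod Problem

Suppose that $(\nu_i,d_i)$, $i=1,\dots,m$, are pairs of unit vectors with $\langle \nu_i,d_i\rangle>0$ and
$$G=\{x:\langle x,\nu_i\rangle\ge0,\ i=1,\dots,m\}.$$
Redundant constraints are allowed. For $x\in G$ let $\mathcal C(x)$ be the set of nonnegative linear combinations of those $d_i$ for which $\langle x,\nu_i\rangle=0$. In the interior of $G$ we have $\mathcal C(x)=\{0\}$.

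**Definition 1** *Let $\psi:[0,1]\to\mathbb R^N$ be càdlàg with $\psi(0)\in G$. A pair $(\phi,\eta)$ solves the Skorokhod Problem (SP) for $\psi$ if the following hold.*

1. *$\phi=\psi+\eta$, $\phi(0)=\psi(0)$, and $\phi(t)\in G$ for all $t$.*
2. *$\eta$ has finite total variation $|\eta|$.*
3. *$\eta(t)=\int_{[0,t]}\gamma\,d|\eta|$ for a measurable $\gamma$ such that, for $d|\eta|$-almost every $s$, $\phi(s)\in\partial G$ and $\gamma(s)$ is a unit vector in $\mathcal C(\phi(s))$.*

When the solution is unique we write $\phi=\Gamma(\psi)$, and call $\Gamma$ the Skorokhod Map.

**Definition 2** *The SP is regular if it has a unique solution for every $\psi$ of bounded variation, and there is $\kappa<\infty$ such that for all such $\psi_1,\psi_2$*
$$\|\Gamma(\psi_1)-\Gamma(\psi_2)\|_\infty\le\kappa\|\psi_1-\psi_2\|_\infty .$$

If $K=\emptyset$, then $m=0$ and $\Gamma$ is the identity.

## 3 Identification of the Local Rate Function

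Let $\ell(c)=c\log c-c+1$ for $c\ge0$, with $\ell(0)=1$. The formula of [2] minimizes $\sum_v\bar r_v\ell(c_v)$ over the solutions $(\rho,\bar r,c)$ of
$$\rho_I\ge0,\quad\sum_I\rho_I=1,\quad \bar r_v=\sum_I\rho_Ir_{I,v},\quad c_v\ge0,\quad\sum_v\bar r_vc_vv=\beta. \tag{2}$$
This is system (8) of that paper. One may think of $\rho_I$ as a fraction of time spent in $\mathcal F^{K,I}$, and of $c_v$ as a factor applied to the rate of the jump $v$.

We start by solving this minimization problem. Define
$$H_I(\alpha)=\sum_vr_{I,v}\big(e^{\langle\alpha,v\rangle}-1\big),\qquad H=\max_IH_I,\qquad \Lambda(\beta)=\sup_{\alpha\in\mathbb R^N}\big[\langle\alpha,\beta\rangle-H(\alpha)\big].$$

**Lemma 1** *Assume Conditions 1 and 2. The supremum defining $\Lambda(\beta)$ is attained at some $\alpha$, and there is a probability vector $\rho^*$ such that*
$$\sum_I\rho^*_I\nabla H_I(\alpha)=\beta,\qquad\sum_I\rho^*_IH_I(\alpha)=H(\alpha). \tag{3}$$
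*The minimum of $\sum_v\bar r_v\ell(c_v)$ subject to (2) equals $\Lambda(\beta)$. It is attained at $\rho=\rho^*$, $c_v=e^{\langle\alpha,v\rangle}$.*

**Proof:** The states $0$ and $e_i$ can be reached from each other, so each of $\pm e_1,\dots,\pm e_N$ is a sum of elements of $V$. Hence $\max_v\langle\theta,v\rangle>0$ for every unit vector $\theta$, and by compactness this maximum is at least some $a>0$. It follows that $H(\alpha)\ge a_1e^{a\|\alpha\|}-a_2$ for constants $a_1,a_2>0$. The supremum is therefore attained, say at $\alpha$.

Call $I$ *active* if $H_I(\alpha)=H(\alpha)$. Suppose that $\beta$ is not in the convex hull of the vectors $\nabla H_I(\alpha)$ with $I$ active. Then there is $\theta$ with $\langle\theta,\beta-\nabla H_I(\alpha)\rangle>0$ for all active $I$. For small $s>0$ and every $I$,
$$\langle\alpha+s\theta,\beta\rangle-H_I(\alpha+s\theta)>\Lambda(\beta).$$
This follows by differentiation if $I$ is active, and by continuity otherwise. Taking the minimum over $I$ contradicts the definition of $\Lambda(\beta)$. So $\beta$ is in the convex hull, which proves (3).

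Finally, $\ell(c)\ge cu-(e^u-1)$ for $c\ge0$ and $u\in\mathbb R$, with equality when $c=e^u$. Taking $u=\langle\alpha,v\rangle$ shows that every solution of (2) satisfies
$$\sum_v\bar r_v\ell(c_v)\ \ge\ \langle\alpha,\beta\rangle-\sum_I\rho_IH_I(\alpha)\ \ge\ \Lambda(\beta).$$
By (3), the choice $\rho=\rho^*$, $c_v=e^{\langle\alpha,v\rangle}$ gives a solution of (2) for which both inequalities are equalities. □

For the rest of this section and the next, fix $\beta\in\mathcal F^{K,K}$ and the corresponding $\alpha$ and $\rho^*$. Put
$$c^*_v=e^{\langle\alpha,v\rangle},\qquad b_I=\nabla H_I(\alpha)=\sum_vc^*_vr_{I,v}v,\qquad g_I=H(\alpha)-H_I(\alpha)\ge0 .$$
Let $\bar P^n_y$ be the law of $X^n$ when the rates $r_{I,v}$ are replaced by $c^*_vr_{I,v}$, and let $\bar E^n_y$ be its expectation. Under this law the drift in $\mathcal F^{K,I}$ is $b_I$. We also write
$$T_I=\int_0^1\mathbf 1\{I(X^n(t))=I\}\,dt,\qquad z=X^n(1)-y-\beta .$$

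The likelihood ratio of two jump processes with bounded rates is the product of the ratios of the rates at the jumps, times the exponential of minus the integrated difference of the total rates. On a path with jumps $v_1/n,\dots,v_k/n$ this gives
$$\frac{d\bar P^n_y}{dP^n_y}=\Big(\prod_{j=1}^kc^*_{v_j}\Big)\exp\Big(-n\sum_{I,v}T_Ir_{I,v}(c^*_v-1)\Big)=\exp\Big(n\langle\alpha,X^n(1)-y\rangle-n\sum_IT_IH_I(\alpha)\Big).$$
Since $\sum_IT_I=1$ and $\Lambda(\beta)=\langle\alpha,\beta\rangle-H(\alpha)$, for every event $A$ we obtain
$$P^n_y(A)=e^{-n\Lambda(\beta)}\,\bar E^n_y\Big[\mathbf 1_A\exp\Big(-n\langle\alpha,z\rangle-n\sum_IT_Ig_I\Big)\Big]. \tag{4}$$
One of the two bounds is now immediate.

**Lemma 2** *Under Conditions 1 and 2, $q^n(y;\beta,\epsilon)\ge\Lambda(\beta)-\|\alpha\|(\epsilon+\|y\|)$.*

**Proof:** Apply (4) to $A=\{\|X^n-\phi_\beta\|_\infty<\epsilon\}$. On this event $\|z\|\le\epsilon+\|y\|$, and each $g_I$ is nonnegative. □

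The opposite bound requires the two structural conditions.

**Condition 3** *Let $\beta\in\mathcal F^{K,K}$ and $c_v>0$, $v\in V$. Then all solutions of (2) with this $\beta$ and $c$ have the same $\bar r$.*

Condition 3 of [2] is stronger, and has two parts. Its first part says that, for fixed positive $c$, solutions with velocities $\beta,\beta'\in\mathcal F^{K,K}$ have arbitrarily close values of $\bar r$ once $\|\beta-\beta'\|$ is small enough. Taking $\beta'=\beta$ gives our condition. Its second part, on approximating arbitrary solutions by solutions with positive $c$, is not needed here.

**Condition 4** *Let $c_v>0$, $v\in V$, be such that (2) has a solution with this $c$ and some $\beta\in\mathcal F^{K,K}$. Then there is a regular SP on $G$, which may depend on $c$, such that*
$$\sum_vc_v\big(r_{I(x),v}-r_{\emptyset,v}\big)v\in\mathcal C(x)\qquad\text{for all }x\in G .$$

This is Condition 4 of [2], written in terms of cones. By Lemma 1 both conditions apply to $c=c^*$, and this is the only $c$ for which we use them. Condition 3 controls the sum in (4) through the next lemma.

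**Lemma 3** *Under Conditions 1–3 there is $w\in\mathbb R^N$ such that $g_I\le\langle w,b_I-\beta\rangle$ for all $I$.*

**Proof:** Farkas' lemma [15, Corollary 7.1e] says that a finite system $\langle w,a_I\rangle\ge g_I$ has a solution $w$ if and only if $\sum_I\rho_Ig_I\le0$ whenever $\rho_I\ge0$ and $\sum_I\rho_Ia_I=0$. We take $a_I=b_I-\beta$. By scaling, it is enough to consider probability vectors $\rho$ with $\sum_I\rho_Ib_I=\beta$.

Such a $\rho$ gives a solution of (2) with $c=c^*$, and so does $\rho^*$. By Condition 3 they have the same $\bar r$. Therefore
$$\sum_I\rho_IH_I(\alpha)=\sum_v\bar r_v(c^*_v-1)=\sum_I\rho^*_IH_I(\alpha)=H(\alpha),$$
that is, $\sum_I\rho_Ig_I=0$. □

Condition 4 keeps the process near $\phi_\beta$. Define
$$M(t)=X^n(t)-y-\int_0^tb_{I(X^n(s))}\,ds,$$
and let $\kappa$ be the Lipschitz constant of the SP that Condition 4 attaches to $c^*$.

**Proposition 1** *Under Conditions 1, 2 and 4, $\bar P^n_y$-almost surely*
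$$\|X^n-\phi_\beta\|_\infty\le\kappa\big(\|y\|+\|M\|_\infty\big).$$

We prove this in Section 4, and now deduce the main result. Its first assertion contains Theorem 4 of [2].

**Theorem 1** *Assume Conditions 1–4, and let $\beta\in\mathcal F^{K,K}$. Then the two limits in (1) agree, and*
$$L(\beta)=\inf\Big\{\sum_v\bar r_v\ell(c_v):(\rho,\bar r,c)\text{ satisfies (2)}\Big\}=\Lambda(\beta).$$
*Moreover, there is $C<\infty$, depending only on the model and on $\beta$, such that*
$$|q^n(y;\beta,\epsilon)-\Lambda(\beta)|\le C\epsilon \tag{5}$$
*whenever $\epsilon\in(0,1)$, $n\ge C/\epsilon^2$, $y\in\mathcal S^n$ and $\|y\|\le\epsilon/C$.*

**Proof:** The bound (5) shows that both limits in (1) equal $\Lambda(\beta)$, and Lemma 1 identifies $\Lambda(\beta)$ with the infimum. It remains to prove (5).

Let $\delta=\epsilon/(2\kappa+1)$ and $B=\max_I\sum_vc^*_vr_{I,v}\|v\|^2$. Suppose that $\|y\|\le\delta$ and $n\ge2B/\delta^2$. Under $\bar P^n_y$ the process $M$ is a compensated sum of jumps $v/n$, which occur at rates $nc^*_vr_{I,v}$. It is therefore a martingale with $\bar E^n_y\|M(1)\|^2\le B/n$. By Doob's inequality, the event $A=\{\|M\|_\infty\le\delta\}$ satisfies
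$$\bar P^n_y(A)\ge1-\frac{B}{n\delta^2}\ge\frac12 .$$

On $A$, Proposition 1 gives
$$\|X^n-\phi_\beta\|_\infty\le2\kappa\delta<\epsilon,\qquad\|z\|\le(2\kappa+1)\delta=\epsilon .$$
The definition of $M$ gives $\sum_IT_I(b_I-\beta)=z-M(1)$. Hence, by Lemma 3, on $A$ we also have
$$\sum_IT_Ig_I\le\langle w,z-M(1)\rangle\le2\|w\|\epsilon .$$
Substituting these bounds into (4),
$$P^n_y\big(\|X^n-\phi_\beta\|_\infty<\epsilon\big)\ge P^n_y(A)\ge\tfrac12\exp\Big(-n\big[\Lambda(\beta)+(\|\alpha\|+2\|w\|)\epsilon\big]\Big).$$
Together with Lemma 2 this yields
$$-2\|\alpha\|\epsilon\ \le\ q^n(y;\beta,\epsilon)-\Lambda(\beta)\ \le\ (\|\alpha\|+2\|w\|)\epsilon+\frac{\log2}{n}.$$
Thus (5) holds with $C=\max\{2\kappa+1,\ 2B(2\kappa+1)^2,\ 2\|\alpha\|+2\|w\|+1\}$. □

**Remark:** The step from local models to path space is a separate matter, and is settled in general by [11, Theorem 3]. For a network on $\mathbb Z^N_+$ that satisfies Condition 1 and the form of Condition 2 used in [2], the sample path large deviation principle holds. Its rate function is the time integral of the local rate functions along absolutely continuous paths, and is infinite on other paths. When Conditions 3 and 4 hold for each local model, Theorem 1 identifies the integrand. This recovers the integral formula of [2, Theorem 5].

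## 4 Pathwise considerations

This section proves Proposition 1. We use the SP attached to $c^*$, for which Condition 4 reads
$$b_{I(x)}-b_\emptyset\in\mathcal C(x),\qquad x\in G. \tag{6}$$
The following lemma will be applied once to $X^n$ and once to $\phi_\beta$.

**Lemma 4** *Let $\phi:[0,1]\to G$ be càdlàg and of bounded variation. Let $h$ be bounded and measurable, with $h(t)\in\mathcal C(\phi(t))$ for all $t$. Then $\phi=\Gamma(\psi)$, where $\psi(t)=\phi(t)-\int_0^th(s)\,ds$.*

**Proof:** Put $\eta(t)=\int_0^th(s)\,ds$, so that $d|\eta|=\|h\|\,ds$. Where $h(s)\ne0$, the cone $\mathcal C(\phi(s))$ is nontrivial, so $\phi(s)\in\partial G$, and $\gamma(s)=h(s)/\|h(s)\|$ is a unit vector in this cone. Thus $(\phi,\eta)$ solves the SP for $\psi$. The solution is unique because $\psi$ has bounded variation. □

**Proof of Proposition 1:** Almost surely $X^n$ has finitely many jumps. By (6), Lemma 4 applies to $\phi=X^n$ and $h(t)=b_{I(X^n(t))}-b_\emptyset$. It gives
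$$X^n=\Gamma(\psi_1),\qquad\psi_1(t)=y+b_\emptyset t+M(t).$$

Next, both $\beta$ and $-\beta$ lie in $G$, so $\langle\beta,\nu_i\rangle=0$ for every $i$. Hence $\mathcal C(\beta t)$ is the convex cone generated by all the $d_i$. By (6) this cone contains every $b_I-b_\emptyset$, and so by (3) it contains
$$\beta-b_\emptyset=\sum_I\rho^*_I(b_I-b_\emptyset).$$
Lemma 4, with $\phi=\phi_\beta$ and $h=\beta-b_\emptyset$, gives
$$\phi_\beta=\Gamma(\psi_2),\qquad\psi_2(t)=b_\emptyset t .$$
Since $\psi_1-\psi_2=y+M$, the proposition follows from the Lipschitz property of $\Gamma$. □

The proof of Theorem 1 is now complete.

## 5 Examples

We indicate what changes for the two models treated in [2, Section 5]. Conditions 1, 2 and 4 are checked there, with regularity of the SP coming from [7, 8], and we have nothing to add to that verification. Condition 3 now reduces to uniqueness for a linear system. Throughout, $K$ is arbitrary and the $c_v$ are positive.

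### 5.1 The processor sharing model

Class $i$ has arrival rate $a_i>0$, service rate $\sigma_i>0$ and weight $f_i>0$. With $f_{I^c}=\sum_{j\notin I}f_j$, the nonzero rates are $r_{I,e_i}=a_i$ and, for $i\notin I$, $r_{I,-e_i}=\sigma_if_i/f_{I^c}$.

Any solution of (2) has $\bar r_{e_i}=a_i$ and
$$c_{e_i}a_i-c_{-e_i}\bar r_{-e_i}=\beta_i .$$
These equations determine $\bar r$, so Condition 3 holds. Theorem 1 gives the formula of [2, Theorem 7]. It also shows that on $\mathcal F^{K,K}$ the function $L$ is the Legendre transform of
$$H(\alpha)=\sum_{i=1}^Na_i(e^{\alpha_i}-1)+\max_{I\subset K}\sum_{i\notin I}\frac{\sigma_if_i}{f_{I^c}}(e^{-\alpha_i}-1),$$
where an empty sum is zero.

### 5.2 The Jackson network

Node $i$ has arrival rate $a_i\ge0$, service rate $\sigma_i>0$, routing probabilities $p_{i,j}$ and exit probability $p_{i,0}$. The routing matrix is irreducible, some $a_i$ is positive, and some $p_{i,0}$ is positive. The rates are $r_{I,e_i}=a_i$ and, for $i\notin I$ and $j\ne i$,
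$$r_{I,-e_i}=\sigma_ip_{i,0},\qquad r_{I,e_j-e_i}=\sigma_ip_{i,j}.$$

For a solution of (2), the vector $\bar r$ is a function of the numbers $\tau_i=\sum_{I\not\ni i}\rho_I$. The last equation in (2) becomes
$$\sum_i\tau_iQ_i=\beta-\sum_ic_{e_i}a_ie_i,\qquad Q_i=\sum_{j\ne i}c_{e_j-e_i}\sigma_ip_{i,j}(e_j-e_i)-c_{-e_i}\sigma_ip_{i,0}e_i .$$
The matrix with rows $Q_i$ generates an irreducible finite Markov chain that is killed at a positive rate in at least one state. It is therefore invertible. Hence $\tau$ and $\bar r$ are unique, and Condition 3 holds. The perturbation of the rates along routes of the network, carried out in the Appendix of [2], is no longer required.

Theorem 1 gives the formula of [2, Theorem 9]. In dual form, $L$ is the Legendre transform on $\mathcal F^{K,K}$ of
$$H(\alpha)=\sum_{i=1}^Na_i(e^{\alpha_i}-1)+\sum_{i\notin K}h_i(\alpha)+\sum_{i\in K}\max\{h_i(\alpha),0\},$$
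where
$$h_i(\alpha)=\sigma_i\Big[p_{i,0}(e^{-\alpha_i}-1)+\sum_{j=1}^Np_{i,j}(e^{\alpha_j-\alpha_i}-1)\Big].$$
This is the known Hamiltonian of the Jackson network; see [14].
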